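\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vge}{\varepsilon}

\begin{document}

\title[Equivalence of heat kernels]{A short proof of the equivalence of heat kernels under small perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a symmetric subcritical elliptic operator on a noncompact manifold, whose heat kernel is doubling in time at one point of the diagonal. Ganguly and Pinchover proved that the heat kernels of $P$ and $P-\vge V$ are equivalent for small $|\vge|$ if $V$ has compact support or, more generally, is a small perturbation. We give a short proof of all the assertions of their two theorems. A quadratic inequality between the first three terms of the Neumann series replaces the comparison arguments. The proof also removes a hypothesis: the heat kernels of $P$ and $P-V$ are equivalent as soon as $P-V$ is subcritical.

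\medskip
\noindent\emph{Mathematics Subject Classification.} Primary 35K08; Secondary 35B09, 47D08.
\end{abstract}

\maketitle

\section{Introduction}

Consider a nonnegative second-order elliptic operator $P$ on a connected noncompact manifold $M$, and denote by $k_P(x,y,t)$ its positive minimal heat kernel. Two positive functions are called \emph{equivalent}, written $g_1\asymp g_2$, if their quotient is bounded above and below by positive constants. The following conjecture goes back to \cite{FKP}; we quote it in the form given in \cite{GP}.

\begin{conjecture}\label{conj}
If two subcritical operators $P_1$, $P_2$ have the same principal part and the same generalized principal eigenvalue, and coincide outside a compact set, then $k_{P_1}\asymp k_{P_2}$ on $M\times M\times(0,\infty)$.
\end{conjecture}

For Green functions, equivalence under small perturbations is well understood \cite{Mu,Pi}. For heat kernels, much of the literature concerns $-\Delta-V$ on $\mathbb R^N$, where the unperturbed kernel is explicit \cite{BDS,LS,Z}. On general manifolds, Ganguly and Pinchover \cite{GP} confirmed the conjecture for symmetric operators that differ by a potential, provided both heat kernels satisfy a doubling condition. They then extended this result to small perturbations.

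The purpose of this note is to simplify their proof. As in \cite{GP}, the goal is the \emph{$3k$-inequality} $k_1\le Ck_0$, where $k_0=k_P,k_1,k_2,\dots$ are the terms of the Neumann series for $|V|$. In \cite{GP} it is first proved near the support of $V$. It is then spread over $M\times M$ by exhaustion and maximum principle arguments, once for compactly supported potentials and again for small perturbations. We use instead the inequality
\[
k_1^2\le 2k_0k_2 .
\]
If $k_1(x,\cdot,\cdot)\le\eta k_0(x,\cdot,\cdot)$ on the support of $V$, then $k_2(x,\cdot,\cdot)\le\eta k_1(x,\cdot,\cdot)$ everywhere, and hence $k_1(x,\cdot,\cdot)\le2\eta k_0(x,\cdot,\cdot)$ everywhere. This one observation handles compactly supported, small and semismall perturbations alike. We also need no estimate of the singularity of the Green function, and no successive perturbation along a partition of unity. Finally, a few extra lines show that the doubling condition for the perturbed operator is automatic.

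Several ingredients are borrowed. The log-convexity of the heat kernel in the potential is classical \cite{S}, and is used in \cite{FKP,GP}. The upper bound in Corollary~\ref{cor:bounds} is Khas'minskii's argument \cite{Kh}; for the exponential lower bound see \cite{BHJ1,Z}. The displayed inequality is a consequence of Kac's moment formula \cite{FP}. Grigor'yan and Verbitsky \cite[Section~2]{GV} deduce inequalities of this type \emph{from} a weak maximum principle, whereas we argue in the opposite direction. The resulting Lemma~\ref{lem:local} is a weak form of the domination principle; compare \cite[Remark~3.3]{BHJ2} and \cite[Lemma~4.3]{GP}. The short time computation adapts \cite[Lemma~2.1]{BDS}, and the splitting of the time integral for large times follows \cite[Section~4]{GP}.

Section~\ref{sec:setting} contains the statements, and Section~\ref{sec:prep} the general facts about the Neumann series. Compactly supported potentials are treated in Section~\ref{sec:proof} and small perturbations in Section~\ref{sec:small}. We close with some remarks in Section~\ref{sec:remarks}.

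\section{The setting and the main results}\label{sec:setting}

The manifold $M$ is smooth, connected and noncompact, has dimension $N$, and carries a measure $\mathrm{d}x$ with a positive density. A \emph{potential} is a real function in $L^p_{\rm loc}(M)$ for some $p>N/2$, $p\geq 1$. All operators are symmetric in $L^2(M,\mathrm{d}x)$ and of the form
\[
Pu=-\operatorname{div}(A\nabla u+ub)+b\cdot\nabla u+cu ,
\]
with $A$ symmetric and locally uniformly positive definite. As in \cite{GP}, the coefficients are \emph{locally regular}, meaning that the standard local theory (H1)--(H3) recalled below applies. It suffices that $A$ and the density be locally H\"older continuous, and that $|b|^2$ and $c$ be potentials. This class is stable under the addition of a potential. We write $d$ for the Riemannian distance induced by $A$.

Fix an exhaustion $\{M_j\}$ of $M$ by smooth relatively compact domains, and put $M_j^*:=M\setminus\overline{M_j}$. The minimal heat kernel $k_P$ is the increasing limit of the Dirichlet heat kernels of $P$ in $M_j$. We write $P\ge0$ if all the Dirichlet eigenvalues in the domains $M_j$ are nonnegative. This is automatic if $k_P(x,x,t)$ stays bounded as $t\to\infty$ for some $x$.

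\begin{definition}
An operator $P\geq0$ is \emph{subcritical} if $\int_0^\infty k_P(x,y,t)\dd t<\infty$ for $x\ne y$. Fix $x_0\in M$ and set $h_P(t):=k_P(x_0,x_0,t)$. The \emph{doubling condition} holds if there are $C,T>0$ such that
\begin{equation}\label{doubling}
h_P(t/2)\le C\,h_P(t)\qquad\text{for all } t>T .
\end{equation}
\end{definition}

For $P\geq 0$ and a potential $W\ge0$, put
\begin{equation}\label{defS}
S^P_W(x,y,t):=\int_0^t\!\!\int_M\frac{k_P(x,z,s)\,k_P(z,y,t-s)}{k_P(x,y,t)}\,W(z)\dd z\dd s .
\end{equation}
This quantity is symmetric in $x,y$, and additive and monotone in $W$. The $3k$-inequality for $V$ says that $S^P_{|V|}$ is bounded.

\begin{definition}[{\cite[Definition~5.1]{GP}}]
Let $V$ be a potential and $W_n:=|V|\mathbf 1_{M_n^*}$. Then $V$ is a \emph{small perturbation} if the supremum of $S^P_{W_n}$ over $M_n^*\times M_n^*\times(0,\infty)$ tends to $0$ as $n\to\infty$. It is a \emph{semismall perturbation} with reference point $x_1$ if the same holds for the supremum over $\{x_1\}\times M_n^*\times(0,\infty)$.
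\end{definition}

Unless a set is specified, the equivalence of two heat kernels is meant on $M\times M\times(0,\infty)$.

\begin{theorem}\label{main}
Let $P$ be a symmetric subcritical operator satisfying \eqref{doubling}, and let $V$ be a compactly supported potential. Assume that $P$ has $C^\infty$-coefficients, or that $V$ is bounded.
\begin{enumerate}
\item There is $\vge_0>0$ such that $k_{P-\lambda}\asymp k_{P-\vge V-\lambda}$ whenever $|\vge|<\vge_0$ and $\lambda\le0$.
\item If $V\ge0$, the same is true whenever $-\infty<\vge<\vge_0$ and $\lambda\le0$.
\item If $P-V$ is subcritical, then $k_P\asymp k_{P-V}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{small}
Let $P$ be a symmetric subcritical operator satisfying \eqref{doubling}, and let $V$ be a potential. Assume that $P$ has $C^\infty$-coefficients, or that $V$ is locally bounded. If $V$ is a small perturbation, then assertions \textup{(1)--(3)} hold. If $V$ is a semismall perturbation with reference point $x_1$, then \textup{(1)} and \textup{(2)} hold with equivalence on $\{x_1\}\times M\times(0,\infty)$.
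\end{theorem}

\begin{remark}
Theorem~\ref{main} contains all four parts of \cite[Theorem~2.5]{GP}, whose part (4) is the case of bounded $V$. Theorem~\ref{small} contains \cite[Theorem~2.6]{GP}. In both of those theorems, assertion (3) is proved under the additional hypothesis that $P-V$ satisfies \eqref{doubling}.
\end{remark}

Since $k_{P-\lambda}=\e^{\lambda t}k_P$, we take $\lambda=0$ from now on.

\section{Preparatory results}\label{sec:prep}

We rely on the following standard facts; see \cite{A,AS} and \cite[Lemma~1]{D}.
\begin{itemize}
\item[(H1)] The Dirichlet heat kernel of $P-V$ in $M_j$ is the positive continuous kernel of the selfadjoint semigroup $\e^{-t(P-V)}$ on $L^2(M_j)$. It satisfies Duhamel's formula and increases with $V$. At each point it depends continuously on $V\in L^p(M_j)$.
\item[(H2)] If $P\ge0$, then $k_P$ is finite, positive, continuous and symmetric. It solves $\partial_tu+Pu=0$ in each space variable and satisfies the Chapman--Kolmogorov equation. The function $h_P$ is nonincreasing.
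\item[(H3)] (Parabolic Harnack inequality.) For compact $K$ and $\delta>0$ there is $C$ such that every nonnegative solution of $\partial_tu+Pu=0$ in $M\times(0,\infty)$ satisfies $u(x,t)\le Cu(x',t+\delta)$ for $x,x'\in K$ and $t\ge\delta$.
\end{itemize}

In the sequel $P\ge0$, and we abbreviate $k=k_P$, $h=h_P$ and $S_W=S_W^P$. The letter $I$ denotes either $(0,\infty)$ or an interval $(0,\tau]$.

Let $K\ni x_0$ be compact. Applying (H3) in each variable gives, for $x,y\in K$ and $t\ge3\delta$,
\[
h(t)\le h(t-2\delta)\le C^2k(x,y,t)\le C^4h(t+2\delta)\le C^4h(t).
\]
Thus, as observed by Davies \cite[Theorem~10]{D}, for every $\tau>0$
\begin{equation}\label{harnack}
k(x,y,t)\asymp h(t)\qquad\text{on } K\times K\times[\tau,\infty).
\end{equation}
In particular, $h$ is integrable at infinity if $P$ is subcritical.

For a potential $W\ge0$, the terms of the Neumann series are $k_0:=k$ and
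\begin{equation}\label{iterates}
k_{n+1}(x,y,t):=\int_0^t\!\!\int_Mk_n(x,z,s)\,W(z)\,k(z,y,t-s)\dd z\dd s ,
\end{equation}
so that $k_1=kS_W$. If $W$ is bounded, the Chapman--Kolmogorov equation gives
\begin{equation}\label{bounded}
k_n\le\frac{(t\|W\|_\infty)^n}{n!}\,k .
\end{equation}

\begin{lemma}\label{lem:series}
For every potential $W\ge0$ we have, pointwise in $[0,\infty]$,
\[
k_{P-W}=\sum_{n\geq0}k_n,\qquad k_{P+W}\ge k\,\e^{-S_W},\qquad k_1^2\le2kk_2 .
\]
\end{lemma}

\begin{proof}
It suffices to prove this in $M_j$ for $\min\{W,m\}$: we may then let $m\to\infty$ and afterwards $j\to\infty$, using (H1) and monotone convergence. So we work in $M_j$ with $W$ bounded. Fix $x,y,t$. Iterating Duhamel's formula and using \eqref{bounded}, we get
\[
F(\vge):=k_{P-\vge W}(x,y,t)=\sum_{n\ge0}\vge^nk_n(x,y,t)\qquad\text{for all }\vge\in\mathbb R .
\]
The function $F$ is log-convex. Indeed, for $0\le f,g\in C_c(M_j)$, the expression $\langle f,(\e^{-tP/\ell}\e^{\vge tW/\ell})^\ell g\rangle$ is an integral of exponentials $\e^{\vge a}$ against a positive measure independent of $\vge$. It is therefore log-convex in $\vge$ by H\"older's inequality. Now let $\ell\to\infty$ (Trotter's formula), and let $f$ and $g$ concentrate at $x$ and $y$.

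The three assertions are the series for $F(1)$ and the two consequences of log-convexity
\[
\log F(-1)\ge\log F(0)-F'(0)/F(0),\qquad F'(0)^2\le F(0)F''(0).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:bounds}
Let $V$ be a potential and $x\in M$, and suppose that $S_{|V|}\le\eta<\infty$ on $\{x\}\times M\times I$. Then on this set
\[
k_{P-\vge V}\ge\e^{-|\vge|\eta}\,k\quad\text{for all }\vge\in\mathbb R,\qquad k_{P-\vge V}\le\frac{k}{1-|\vge|\eta}\quad\text{if }|\vge|\eta<1 .
\]
\end{corollary}

\begin{proof}
Take $W=|\vge V|$, so that $k_{P+W}\le k_{P-\vge V}\le k_{P-W}$. By \eqref{iterates} and induction, $k_n\le(|\vge|\eta)^nk$ on $\{x\}\times M\times I$. Apply Lemma~\ref{lem:series}.
\end{proof}

The next lemma is the key step. It shows that the $3k$-inequality has to be checked only where the potential does not vanish.

\begin{lemma}\label{lem:local}
Let $W\ge0$ be a potential that vanishes outside a set $E$.
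\begin{enumerate}
\item If $S_W\le\eta$ on $\{x\}\times E\times I$, then $S_W\le2\eta$ on $\{x\}\times M\times I$.
\item If $S_W\le\eta$ on $E\times E\times I$, then $S_W\le4\eta$ on $M\times M\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By monotone convergence we may assume that $W$ is bounded, so that $k_1$ is finite. In the integral \eqref{iterates} defining $k_2(x,y,t)$, only points $z\in E$ contribute, and there $k_1(x,z,s)\le\eta k(x,z,s)$. Hence $k_2\le\eta k_1$ on $\{x\}\times M\times I$. On this set Lemma~\ref{lem:series} gives $k_1^2\le2\eta kk_1$, that is, $S_W\le2\eta$.

(2) By (1), $S_W\le2\eta$ on $E\times M\times I$, and by symmetry on $M\times E\times I$. Apply (1) once more.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Short times}
We use the leading term of the classical short time expansion of the heat kernel \cite{Ka}. If $P$ has $C^\infty$-coefficients, then every point has a neighbourhood $B$ such that, for some $t_0>0$,
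\begin{equation}\label{gauss}
k(x,y,t)\asymp t^{-N/2}\e^{-d(x,y)^2/4t}\qquad\text{on }B\times B\times(0,t_0].
\end{equation}

\begin{lemma}\label{lem:short}
Let $W\ge0$ be a compactly supported potential. If $P$ has $C^\infty$-coefficients, or if $W$ is bounded, then
\begin{equation}\label{kato}
\lim_{\tau\to0}\ \sup_{M\times M\times(0,\tau]}S_W=0 .
\end{equation}
\end{lemma}

\begin{proof}
For bounded $W$ this follows from \eqref{bounded}. In the smooth case, $S_W$ is additive in $W$, so we may assume that $W$ vanishes outside one neighbourhood $B$ as in \eqref{gauss}. Let $x,y\in B$ and $0<s<t\le t_0$. The function
\[
\rho_s(z):=k(x,z,s)\,k(z,y,t-s)/k(x,y,t)
\]
is a probability density on $M$. The triangle and Cauchy--Schwarz inequalities give
\[
\frac{d(x,y)^2}{t}\le\frac{d(x,z)^2}{s}+\frac{d(z,y)^2}{t-s},
\]
so \eqref{gauss} implies $\rho_s\le C\,[s(t-s)/t]^{-N/2}$ on $B$. By Jensen's inequality, and since $N/2p<1$,
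\begin{align*}
S_W(x,y,t)&\le\int_0^t\Big(\int_B\rho_sW^p\dd z\Big)^{1/p}\dd s\\
&\le C\|W\|_p\int_0^t\Big[\frac{s(t-s)}t\Big]^{-N/2p}\dd s=C'\,t^{1-N/2p}.
\end{align*}
Lemma~\ref{lem:local}(2), with $E=B$ and $I=(0,\tau]$, now yields \eqref{kato}.
\end{proof}

\subsection{From short times to all times}
No smoothness is needed in this step.

\begin{proposition}\label{prop:long}
Let $P$ be subcritical, and let $W\ge0$ be a potential that vanishes outside a compact set $K\ni x_0$. Suppose that $S_W$ is bounded on $K\times K\times(0,\tau]$ for some $\tau>0$. Then
\begin{equation}\label{long}
S_W(x,y,t)\le C\,\frac{h(t/2)}{h(t)}\qquad\text{for } x,y\in K,\ t\ge\tau .
\end{equation}
If moreover \eqref{doubling} holds, then $S_W$ is bounded on $M\times M\times(0,\infty)$.
\end{proposition}

\begin{proof}
We use \eqref{harnack} on $K\times K\times[\tau/2,\infty)$ throughout. For $x\in K$ put $w(x,s):=\int_Kk(x,z,s)W(z)\dd z$. We claim that
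\[
G:=\sup_{x\in K}\int_0^\infty w(x,s)\dd s<\infty .
\]
For $s\ge\tau/2$ we have $w(x,s)\le Ch(s)$, which is integrable on $[\tau/2,\infty)$. For $s\le\tau/2$, the factor $k(z,x,\tau-s)$ is bounded below by a positive constant on $K\times K$. Hence $\int_0^{\tau/2}w(x,s)\dd s\le Ck_1(x,x,\tau)$, which is bounded on $K$ by hypothesis. This proves the claim.

Now let $x,y\in K$ and $t\ge\tau$, and split the integral defining $k_1(x,y,t)$ at $s=t/2$. In each half, one of the two heat kernels is evaluated at a time at least $t/2$, and so is at most $Ch(t/2)$. The other one, multiplied by $W$, has integral at most $G$. Thus $k_1(x,y,t)\le2CG\,h(t/2)$. Dividing by $k(x,y,t)\asymp h(t)$ gives \eqref{long}.

Since $h$ is positive and continuous, \eqref{doubling} makes $h(t/2)/h(t)$ bounded on $[\tau,\infty)$. In that case $S_W$ is bounded on $K\times K\times(0,\infty)$, and Lemma~\ref{lem:local}(2) finishes the proof.
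\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $W:=|V|$. By Lemma~\ref{lem:short} and Proposition~\ref{prop:long}, $S_W\le\eta$ everywhere for some $0<\eta<\infty$.

(1) This is Corollary~\ref{cor:bounds}, with $\vge_0=1/\eta$.

(2) If $V\ge0$ and $\vge\le0$, then $\e^{-|\vge|\eta}k\le k_{P-\vge V}\le k$.

(3) Put $Q:=P-V$. Corollary~\ref{cor:bounds} gives $k_Q\ge\e^{-\eta}k$. Lemma~\ref{lem:series}, applied to $Q$, gives
\begin{equation}\label{reverse}
k=k_{Q+V}\ge k_{Q+W}\ge k_Q\exp(-S_W^Q).
\end{equation}
It therefore suffices to bound $S_W^Q$.

By \eqref{kato}, there is $\tau>0$ such that $S_W\le1/2$ for $t\le\tau$. For these times $k/2\le k_Q\le2k$ by Corollary~\ref{cor:bounds}, and hence $S_W^Q\le8S_W\le4$. So Proposition~\ref{prop:long} applies to $Q$, and it bounds $S^Q_W$ everywhere once $Q$ satisfies \eqref{doubling}. Under the hypotheses of \cite{GP}, the proof ends here.

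It remains to show that $Q$ does satisfy \eqref{doubling}. The function $\psi:=h_Q/h$ is continuous, $\psi\ge\e^{-\eta}$, and $\psi\le2$ on $(0,\tau]$. Combining \eqref{reverse}, the estimate \eqref{long} for $Q$, and the doubling condition for $P$, we obtain
\[
\log\psi(t)\le S_W^Q(x_0,x_0,t)\le C\,\frac{h_Q(t/2)}{h_Q(t)}\le C_1\frac{\psi(t/2)}{\psi(t)}\qquad\text{for } t\ge\tau .
\]
Suppose that $\psi$ takes a value $r>2$, and let $t>\tau$ be the first time at which it does so. Then $\psi(t/2)\le\psi(t)$, and so $\log r\le C_1$. Thus $\psi$ is bounded. Consequently $h_Q\asymp h$, and $Q$ satisfies \eqref{doubling}.
\end{proof}

\begin{remark}\label{rem:kato}
The smoothness of $P$, or the boundedness of $V$, was used only to obtain \eqref{kato}. Hence Theorem~\ref{main} holds for every symmetric subcritical $P$ satisfying \eqref{doubling} and every compactly supported potential $V$ such that $|V|$ satisfies \eqref{kato}.
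\end{remark}

\section{Small perturbations: proof of Theorem~\ref{small}}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{small}]
Write $V=U+R$, where $R:=V\mathbf 1_{M_n^*}$ and $U$ has compact support. For every $n$, Lemma~\ref{lem:short} and Proposition~\ref{prop:long} show that $S_{|U|}$ is bounded.

Let $V$ be a small perturbation, and choose $n$ such that $S_{|R|}\le1/8$ on $M_n^*\times M_n^*\times(0,\infty)$. By Lemma~\ref{lem:local}(2), $S_{|R|}\le1/2$ everywhere. Thus $S_{|V|}=S_{|U|}+S_{|R|}$ is bounded, and (1) and (2) follow from Corollary~\ref{cor:bounds} as before. If $V$ is semismall, Lemma~\ref{lem:local}(1) bounds $S_{|V|}$ on $\{x_1\}\times M\times(0,\infty)$ in the same way, and Corollary~\ref{cor:bounds} gives (1) and (2) on this set.

To prove (3) for a small perturbation, put $P':=P-R$. Corollary~\ref{cor:bounds} gives $k_{P'}\asymp k_P$. Hence $P'$ is subcritical, satisfies \eqref{doubling}, and $S^{P'}_{|U|}\le CS^P_{|U|}$. In particular, \eqref{kato} holds for $P'$ and $|U|$. Since $P'-U=P-V$ is subcritical, Remark~\ref{rem:kato} yields $k_{P-V}\asymp k_{P'}\asymp k_P$.
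\end{proof}

The following consequence appears in \cite[Corollary~5.7]{GP} under the assumption that every subcritical $P-\vge V$ satisfies \eqref{doubling}.

\begin{corollary}
Let $P$ be as in Theorem~\ref{small}, let $V$ be a small perturbation as in that theorem, and let $\vge\in\mathbb R$. Then $k_{P-\vge V}\asymp k_P$ if and only if $P-\vge V$ is subcritical.
\end{corollary}

\begin{proof}
For sufficiency, apply (3) to $\vge V$. For necessity, integrate the equivalence in $t$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Probabilistic meaning}
Let $(X_s)$ be the bridge from $x$ to $y$ in time $t$ associated with $k$, and let $Z:=\int_0^tW(X_s)\dd s$. Kac's formula reads $k_n/k=\mathbb E[Z^n]/n!$. In these terms, the three assertions of Lemma~\ref{lem:series} are the Feynman--Kac formula, Jensen's inequality, and the inequality $(\mathbb EZ)^2\le\mathbb E[Z^2]$. Lemma~\ref{lem:local} is then a second moment argument.

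\subsection{Remaining questions}
Our results give Conjecture~\ref{conj} for symmetric operators that differ by a potential as in Theorem~\ref{main}, provided that \emph{one} of the two satisfies the doubling condition (the smooth one, if the potential is unbounded). They do not decide whether this condition can be dropped altogether, and they do not cover nonsymmetric operators. Both questions are raised in \cite[Section~7.3]{GP}.

\end{document}
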